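\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spu}{Sp_u}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Katznelson-Tzafriri theorem beyond Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On Hilbert space the Katznelson-Tzafriri theorem is known to hold with no assumption of spectral synthesis. This paper determines how far from Hilbert space this remains true, distance being measured by the growth of vector-valued discrete Schr\"odinger groups. Linear growth suffices, for all bounded representations of a large class of abelian semigroups, and no larger power does. Spectral synthesis is therefore superfluous on every twisted Hilbert space and on every space whose $n$-dimensional subspaces are within $O(\sqrt{\log n})$ of being Euclidean. A further argument covers all weak Hilbert spaces. By contrast, for each $p\ne2$ the improved theorem fails for an invertible isometry of a subspace of $L^p$.
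\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power-bounded operator on a complex Banach space $X$, and let $f$ belong to the algebra $A^+$ of absolutely convergent Taylor series on the closed unit disc. The theorem of Katznelson and Tzafriri \cite{KT} states that
\begin{equation}\label{eq:KT}
\lim_{n\to\infty}\|T^nf(T)\|=0
\end{equation}
if $f$ is of spectral synthesis with respect to $\sigma(T)\cap\T$. Versions for $C_0$-semigroups and for more general abelian semigroups are given in \cite{ESZ92,Vu,BV}. The obvious necessary condition for \eqref{eq:KT} is weaker, and far easier to check: $f$ must vanish on $\sigma(T)\cap\T$. If all Banach spaces are admitted then spectral synthesis cannot be dispensed with, as Bourgain observed; see \cite[Section~2]{BS}, and \cite{CNV} for the continuous case.

On Hilbert space, however, the necessary condition is sufficient. This was proved for contractions by Esterle, Strouse and Zouakia \cite{ESZ90}, for power-bounded operators by L\'eka \cite{Leka}, and for bounded representations of abelian semigroups by Seifert \cite{Sei}. Quantified forms appear in \cite{Zar} and \cite[Section~4]{Sei}. On other spaces synthesis has been avoided by assuming more about $f$, as in \cite{AOR}, or about the functional calculus of $T$, as in \cite{KvN,BS2}. The proofs in \cite{Leka,Sei} pass to a unitary representation and use $C^*$-algebra arguments, so they give no indication of whether the improvement is peculiar to Hilbert space.

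The present paper shows that it is not, and locates the point at which it breaks down. To each Banach space $X$ is attached a function $\omega_X(t)$, which records the growth of the free discrete Schr\"odinger group on $\ell^2(\Z^d;X)$ uniformly in $d$. It equals $1$ for Hilbert spaces and never exceeds $e^t$. The main result, Theorem~\ref{thm:main}, is that spectral synthesis can be dropped whenever $\omega_X(t)=O(t)$. More generally, if $\omega_X(t)=O(t^k)$ then the conclusion holds for every product of $k$ functions vanishing on the unitary spectrum. Theorem~\ref{thm:counter} shows that, for each $k$, the exponent cannot be increased.

Section~4 applies this to the standard classes of spaces which are close to being Hilbertian. The improved theorem holds on all twisted Hilbert spaces, on all weak Hilbert spaces, and on all spaces whose Euclidean distortion grows no faster than $\sqrt{\log n}$. In Section~5 it is shown to fail on a space whose distortion is $O((\log n)^{1+\varepsilon})$, and on a subspace of $L^p$ for every $p\ne2$. In particular, uniform convexity is not enough. The case of $L^p$ itself is not settled here. Section~2 fixes the notation and reduces the problem to one about groups.

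\section{Preliminaries}

All Banach spaces are complex, and $C,c$ denote positive constants whose values may change. Let $G$ be a locally compact abelian group with Haar measure $\mu$ and dual group $\Gamma$. Let $S$ be a measurable subsemigroup of $G$ with non-empty interior such that $G=S-S$. It is directed by writing $s\succeq t$ if $s-t\in S\cup\{0\}$, and every compact set $K\subset G$ satisfies $K+s\subset S$ for all sufficiently large $s\in S$. The algebra $L^1(S)$ is regarded as part of $L^1(G)$, and $L^1(G)$ as part of the measure algebra $M(G)$. The Fourier transform of $\nu\in M(G)$ is $\widehat\nu(\chi)=\int\chi\dd\nu$, and $\nu$ is called \emph{Hermitian} if $\widehat\nu$ is real-valued. Every $b\in L^1(G)$ can be written as $g+\ii g'$ with $g,g'\in L^1(G)$ Hermitian and of norm at most $\|b\|_1$.

Representations are always strongly continuous. For a bounded representation $T$ of $S$ on $X$ and $a\in L^1(S)$, put $\widehat a(T)x=\int_Sa(s)T(s)x\dd\mu(s)$. As in \cite{BV,Sei}, the \emph{unitary spectrum} of $T$ is
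\[
\Spu(T)=\{\chi\in\Gamma:|\widehat a(\chi)|\le\|\widehat a(T)\|\text{ for all }a\in L^1(S)\}.
\]
It is the part of the spectrum on $\T$ when $S=\Z_+$, and the part of the spectrum of the generator on $\ii\R$ when $S=\R_+$. Applying the definition to translates of $a$ gives
\begin{equation}\label{eq:lower}
|\widehat a(\chi)|\le\|T(s)\widehat a(T)\|\qquad(\chi\in\Spu(T),\ s\in S).
\end{equation}
For a bounded representation $W$ of $G$ the corresponding set is written $\Sp(W)$, and $\widehat\nu(W)$ is defined for all $\nu\in M(G)$. Each character of the closure of $\{\widehat b(W):b\in L^1(G)\}$ is evaluation at a point of $\Sp(W)$, so the spectral radius satisfies
\begin{equation}\label{eq:radius}
r(\widehat b(W))\le\sup\{|\widehat b(\chi)|:\chi\in\Sp(W)\}\qquad(b\in L^1(G)).
\end{equation}

Given $k\in\N$, a Banach space $X$ will be said to have \emph{property $(\KT_k)$} if
\[
\lim_{s\to\infty}\|T(s)\widehat{a_1}(T)\cdots\widehat{a_k}(T)\|=0
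\]
for every $S$ as above, every bounded representation $T$ of $S$ on $X$, and all $a_1,\dots,a_k\in L^1(S)$ whose Fourier transforms vanish on $\Spu(T)$. Property $(\KT_1)$ is abbreviated to $(\KT)$. It is the property established for Hilbert spaces in \cite[Theorem~3.1]{Sei}.

Let $\tau_1,\dots,\tau_d$ be the coordinate shifts on $\ell^2(\Z^d;X)$, put $D_j=\frac12(\tau_j+\tau_j^{-1})$, and define
\[
\omega_X(t)=\sup\bigg\{\Big\|\exp\Big(\ii\sum_{j=1}^dt_jD_j\Big)\Big\|:d\in\N,\ t_j\in\R,\ \sum_{j=1}^d|t_j|\le t\bigg\}\qquad(t\ge0).
\]
This function is non-decreasing, and an equivalent renorming changes it by a bounded factor. Moreover $\omega_Z\le\omega_X$ if $Z$ is a quotient of $X$ or is finitely representable in $X$. The first lemma is an instance of the transference principle \cite{CW}.

\begin{lem}\label{lem:transfer}
Let $W$ be a representation of $G$ on a Banach space $Z$, bounded by $M$. Then $\|\exp(\ii\widehat\nu(W))\|\le M^2\omega_Z(\|\nu\|)$ for every Hermitian $\nu\in M(G)$.
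\end{lem}

\begin{proof}
A Hermitian measure with finite support $\{u_1,\dots,u_d\}$ has the form
\begin{equation}\label{eq:finite}
\nu=\sum_{j=1}^d\frac{t_j}{2}\big(\zeta_j\delta_{u_j}+\overline{\zeta_j}\delta_{-u_j}\big),\qquad t_j\ge0,\quad|\zeta_j|=1,\quad\sum_{j=1}^dt_j=\|\nu\|.
\end{equation}
The representation $V(n)=\prod_j(\zeta_jW(u_j))^{n_j}$ of $\Z^d$ is bounded by $M$. Let $\kappa:\Z^d\to\mathbb C$ have finite support and let $z\in Z$. For each $m\in\Z^d$,
\[
\Big\|\sum_n\kappa(n)V(n)z\Big\|\le M\Big\|\sum_n\kappa(n)V(m+n)z\Big\|.
\]
Squaring, summing over $m$ in a large cube and letting the cube grow gives $\|\sum\kappa(n)V(n)\|\le M^2\|\sum\kappa(n)\tau^n\|$. This extends to $\kappa\in\ell^1(\Z^d)$, which proves the result for finitely supported $\nu$. In general, symmetrised Riemann sums provide a net of finitely supported Hermitian measures $\nu_\alpha$ such that $\|\nu_\alpha\|\le\|\nu\|$ and $\widehat{\nu_\alpha}(W)\to\widehat\nu(W)$ strongly. The exponentials then converge strongly as well.
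\end{proof}

The second lemma combines the limit isometry of \cite{Vu,BV} with the use of ultrapowers in \cite{Leka,Sei}.

\begin{lem}\label{lem:reduce}
Let $T$ be a representation of $S$ on $X$, bounded by $M\ge1$, and let $a\in L^1(S)$. There exist a closed subspace $Z$ of an ultrapower of an ultrapower of $X$, and a representation $W$ of $G$ on $Z$ bounded by $M$, such that $\Sp(W)\subset\Spu(T)$ and
\[
\limsup_{s\to\infty}\|T(s)\widehat a(T)\|\le2M^3\|\widehat a(W)\|.
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $L$, and assume that $L>0$. For each $s\in S$ one has $\|T(s)\widehat a(T)\|\ge L/M$, so there is a unit vector $x_s$ with $\|T(s)\widehat a(T)x_s\|\ge L/(2M)$. Let $\mathcal U$ be an ultrafilter on $S$ containing all the sets $\{s:s\succeq u\}$. For $b\in L^1(G)$ and $u\in S$ put
\[
T_b(u)=\int_Sb(v-u)T(v)\dd\mu(v),\qquad\varphi_b(u)=\lim_{s,\mathcal U}\|T_b(u)x_s\|,\qquad q(b)=\lim_{u,\mathcal U}\varphi_b(u).
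\]
Then $q$ is a seminorm with $q(b)\le M\|b\|_1$. The completion $Z$ of $L^1(G)/\Ker q$ embeds isometrically in $(X_{\mathcal U})_{\mathcal U}$. Write $[b]$ for the class of $b$.

Suppose that $b$ has compact support. For all sufficiently large $u$,
\[
T_b(u+v)=T(v)T_b(u)\quad(v\in S),\qquad T_{e*b}(u)=\widehat e(T)T_b(u)\quad(e\in L^1(S)).
\]
The first identity gives $\limsup\varphi_b\le M\liminf\varphi_b$. If $w\in G$ and $b_w=b(\cdot-w)$, then $\varphi_{b_w}(u)=\varphi_b(u+w)$ for large $u$, and hence $q(b_w)\le Mq(b)$. Thus $W(w)[b]=[b_w]$ defines a representation of $G$ bounded by $M$, and $\widehat e(W)[b]=[e*b]$ for $e\in L^1(G)$. The second identity gives $\|\widehat e(W)\|\le\|\widehat e(T)\|$ for $e\in L^1(S)$, so $\Sp(W)\subset\Spu(T)$.

Finally, $T_a(u)=T(u)\widehat a(T)$, so $\|T_a(u)x_s\|\ge L/(2M^2)$ whenever $s\succeq u$. If $(e_\alpha)$ is an approximate identity of norm one for $L^1(G)$, it follows that $L/(2M^2)\le q(a)=\lim q(a*e_\alpha)\le M\|\widehat a(W)\|$.
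\end{proof}

\section{A Katznelson-Tzafriri theorem for spaces of polynomial growth}

This section is devoted to the following extension of \cite[Theorem~2.1]{Leka} and of the equivalence of (i) and (iii) in \cite[Theorem~3.1]{Sei}.

\begin{thm}\label{thm:main}
Let $k\in\N$, and let $X$ be a Banach space such that $\omega_X(t)=O(t^k)$ as $t\to\infty$. Then $X$ has property $(\KT_k)$. In particular, if $\omega_X(t)=O(t)$, then for every bounded representation $T$ of $S$ on $X$ and every $a\in L^1(S)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\widehat a$ vanishes on $\Spu(T)$;
\item[(ii)] $\|T(s)\widehat a(T)\|\to0$ as $s\to\infty$.
\end{enumerate}
\end{thm}

The link between spectral synthesis and the growth of exponentials is classical; see \cite{Kah}. The next lemma, a form of the Gelfand-Hille theorem, would be enough if the hypothesis were $\omega_X(t)=o(t^k)$. Fix Schwartz functions $\phi_k$ such that $\int_\R\phi_k(t)e^{\ii tx}\dd t=x^k$ for $|x|\le2$.

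\begin{lem}\label{lem:formula}
Let $A$ be a bounded operator on a Banach space $Z$ such that $\|e^{\ii tA}\|$ grows at most polynomially on $\R$. If $\delta>0$ and $r(A)\le\delta$, then
\[
A^k=\delta^k\int_\R\phi_k(t)e^{\ii tA/\delta}\dd t.
\]
\end{lem}

\begin{proof}
By scaling, let $\delta=1$. For $z\in Z$ and $z^*\in Z^*$, the function $F(t)=\langle e^{\ii tA}z,z^*\rangle$ is entire, of exponential type at most $1$, and polynomially bounded on $\R$. By the Phragm\'en-Lindel\"of and Paley-Wiener-Schwartz theorems, $F(t)=\langle\Phi,e^{\ii tx}\rangle$ for a distribution $\Phi$ supported in $[-1,1]$. Hence $\int\phi_kF=\langle\Phi,x^k\rangle=\ii^{-k}F^{(k)}(0)=\langle A^kz,z^*\rangle$.
\end{proof}

The endpoint, which is what twisted Hilbert spaces require, needs a further idea. For a fixed Hermitian function $g$, the exponential $e^{\ii tg}$ can be written locally as an average of exponentials of Hermitian measures whose norms are much smaller than $|t|$.

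\begin{lem}\label{lem:small}
Let $W$ be a representation of $G$ on $Z$, bounded by $M$, and let $g\in L^1(G)$ be Hermitian. Let $z=\widehat b(W)z_0$, where $z_0\in Z$, $b\in L^1(G)$ and $\widehat b$ has compact support. For every $\eta>0$ there exists $C>0$ such that
\[
\|\exp(\ii t\widehat g(W))z\|\le2M^2\omega_Z\big(\eta|t|+C\sqrt{1+|t|}\,\big)\|z\|\qquad(t\in\R).
\]
\end{lem}

\begin{proof}
Choose a Hermitian $e\in L^1(G)$ with $\widehat e=1$ on $\supp\widehat b$; see \cite[Section~2.6]{Rud}. Since $g*e$ is a Bochner integral of translates of $e$, there is a finitely supported Hermitian measure $\nu$ such that $g_1=(g-\nu)*e$ satisfies $\|g_1\|_1\le\eta$. Then $(g-\nu-g_1)*b=0$, and therefore
\begin{equation}\label{eq:split}
\exp(\ii t\widehat g(W))z=\exp(\ii t\widehat\nu(W))\exp(\ii t\widehat{g_1}(W))z.
\end{equation}

Write $\nu$ as in \eqref{eq:finite}. Let $h:\R\to\R$ be smooth and $2\pi$-periodic, with $h(x)=x$ on so large a subinterval of $(-\pi,\pi)$ that the number $\rho=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii(h(x)-x)}\dd x$ satisfies $|\rho|^d\ge1/2$. A change of variable shows that
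\begin{equation}\label{eq:saw}
e^{\ii x}=\frac1{2\pi\rho}\int_{-\pi}^\pi e^{\ii y}e^{\ii h(x-y)}\dd y\qquad(x\in\R).
\end{equation}
For $t,y\in\R$ and $1\le j\le d$, the function $F(\theta)=h(tt_j\cos\theta-y)$ satisfies $\|F\|_\infty\le C$ and $\|F'\|_\infty\le C|t|$. Let $F_n$ be its Fourier coefficients. Splitting the sum at $|n|=1+|t|$ and using the Cauchy-Schwarz inequality and Parseval's identity gives $\sum|F_n|\le C\sqrt{1+|t|}$. The measure $\sigma_{j,y}=\sum_nF_n\zeta_j^n\delta_{nu_j}$ therefore has norm at most $C\sqrt{1+|t|}$. It depends continuously on $y$, and
\[
\widehat{\sigma_{j,y}}(\chi)=h\big(tt_j\operatorname{Re}(\zeta_j\chi(u_j))-y\big),
\]
so it is Hermitian. Comparing Fourier transforms by means of \eqref{eq:saw} gives the following identity in $M(G)$:
\[
\exp(\ii t\nu+\ii tg_1)=\frac1{(2\pi\rho)^d}\int_{[-\pi,\pi]^d}e^{\ii(y_1+\dots+y_d)}\exp\Big(\ii\Big(tg_1+\sum_{j=1}^d\sigma_{j,y_j}\Big)\Big)\dd y.
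\]
The result now follows from \eqref{eq:split}, on applying Lemma~\ref{lem:transfer} under the integral sign.
\end{proof}

\begin{prp}\label{prp:group}
Let $W$ be a bounded representation of $G$ on a Banach space $Z$ with $\omega_Z(t)=O(t^k)$. If $b_1,\dots,b_k\in L^1(G)$ have Fourier transforms vanishing on $\Sp(W)$, then $\widehat{b_1}(W)\cdots\widehat{b_k}(W)=0$.
\end{prp}

\begin{proof}
Let $g\in L^1(G)$ be Hermitian with $\widehat g=0$ on $\Sp(W)$, and put $A=\widehat g(W)$. Then $r(A)=0$ by \eqref{eq:radius}, and $\|e^{\ii tA}\|\le C(1+|t|)^k$ by Lemma~\ref{lem:transfer}. Let $z$ be as in Lemma~\ref{lem:small}. As $\eta$ is arbitrary there, $\|e^{\ii tA}z\|=o(|t|^k)$. Letting $\delta\to0$ in Lemma~\ref{lem:formula} and using dominated convergence gives $A^kz=0$. Such vectors $z$ are dense in $Z$, by \cite[Section~2.6]{Rud}, so $A^k=0$.

These operators $A$ commute and form a real vector space. By polarisation, the product of any $k$ of them is zero. Each $\widehat{b_j}(W)$ is of the form $A+\ii A'$, so the result follows.
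\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:reduce} to $a=a_1*\dots*a_k$. Since $\omega_Z\le\omega_X$ and $\Sp(W)\subset\Spu(T)$, Proposition~\ref{prp:group} gives $\widehat a(W)=0$. Hence $X$ has property $(\KT_k)$. The implication (ii)$\implies$(i) follows from \eqref{eq:lower}.
\end{proof}

Below the critical exponent the argument also gives a quantified result. It may be compared with \cite[Corollary~4.3]{Sei}, where the representation is contractive, $X$ is a Hilbert space and the unitary spectrum is a Helson set.

\begin{thm}\label{thm:quant}
Suppose that $\omega_X(t)\le K(1+t)^\beta$ for all $t\ge0$, where $0\le\beta<1$. Let $T$ be a representation of $S$ on $X$ bounded by $M\ge1$, let $a\in L^1(S)$, and let $\delta$ be the supremum of $|\widehat a|$ on $\Spu(T)$, taken to be $0$ if this set is empty. Then
\[
\delta\le\limsup_{s\to\infty}\|T(s)\widehat a(T)\|\le CKM^5\delta^{1-\beta}\|a\|_1^\beta,
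\]
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
By \eqref{eq:lower} and Theorem~\ref{thm:main}, only the upper bound for $\delta>0$ remains to be proved. Take $W$ from Lemma~\ref{lem:reduce} and write $a=g+\ii g'$ as in Section~2. Since $r(\widehat g(W))\le\delta\le\|a\|_1$, Lemmas~\ref{lem:transfer} and~\ref{lem:formula} give
\[
\|\widehat g(W)\|\le KM^2\delta^{1-\beta}\|a\|_1^\beta\int_\R|\phi_1(t)|(1+|t|)\dd t.
\]
The same estimate holds for $g'$.
\end{proof}

\section{Spaces close to Hilbert space}

A Banach space $X$ is a \emph{twisted Hilbert space} if it has a closed subspace $Y$ such that $Y$ and $X/Y$ are both isomorphic to Hilbert spaces. Non-Hilbertian examples were constructed in \cite{ELP,KP}. Write $d_n(X)$ for the supremum of the Banach-Mazur distances from the subspaces of $X$ of dimension at most $n$ to Hilbert spaces. The space $X$ is \emph{asymptotically Hilbertian} if there is a constant $K$ such that, for each $n$, some closed subspace $X_n$ of finite codimension satisfies $d_n(X_n)\le K$. Such spaces are reflexive, and they include all weak Hilbert spaces \cite[Chapter~14]{P89}.

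Finally, Pisier's modulus $\Delta_X(\varepsilon)$ is the supremum of the norms on $L^2(X)$ of the scalar operators which have norm at most $\varepsilon$ on $L^2$ and regular norm at most $1$. It is enough to consider finite matrices $(o_{ij})$, whose regular norm is the operator norm of $(|o_{ij}|)$; see \cite[Section~2]{P10}. The operators defining $\omega_X(t)$ are unitary on $\ell^2(\Z^d)$ and have regular norm at most $e^t$, so
\begin{equation}\label{eq:Delta}
\omega_X(t)\le e^t\Delta_X(e^{-t}).
\end{equation}

\begin{thm}\label{thm:classes}
A Banach space $X$ has property $(\KT)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is a twisted Hilbert space, or a subspace of a quotient of one;
\item[(b)] $d_n(X)=O(\sqrt{\log n})$ as $n\to\infty$;
\item[(c)] $\Delta_X(\varepsilon)=O(\varepsilon\log(1/\varepsilon))$ as $\varepsilon\to0$;
\item[(d)] $X$ is asymptotically Hilbertian, and in particular if $X$ is a weak Hilbert space.
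\end{enumerate}
\end{thm}

The first two cases rest on the following estimates for $\omega_X$.

\begin{prp}\label{prp:three}
If $Y$ is a non-zero proper closed subspace of $X$, then
\[
\omega_X(t)\le5(1+t)\,\omega_Y(t)\,\omega_{X/Y}(t)\qquad(t\ge0).
\]
\end{prp}

\begin{proof}
Let $t>0$ and $J=\sum t_jD_j$ with $\sum|t_j|\le t$. Put $N=\lceil t\rceil$ and $V=\exp(\ii J/N)$, so that $\|V\|\le e$. For $0\le n\le N$, the operator $V^n$ has norm at most $\omega_Y(t)$ on $\ell^2(\Z^d;Y)$, and at most $\omega_{X/Y}(t)$ on the quotient $\ell^2(\Z^d;X/Y)$. Given $F_0\in\ell^2(\Z^d;X)$ with $\|F_0\|<1$, choose $F_1,\dots,F_N$ such that $F_n-V^nF_0\in\ell^2(\Z^d;Y)$ and $\|F_n\|\le\omega_{X/Y}(t)$. Then
\[
V^NF_0=F_N+\sum_{n=0}^{N-1}V^{N-1-n}(VF_n-F_{n+1}).
\]
Each $VF_n-F_{n+1}$ lies in $\ell^2(\Z^d;Y)$ and has norm at most $(e+1)\omega_{X/Y}(t)$, which gives the result.
\end{proof}

In the next proof the dimension $d$ is eliminated by random sampling, in the manner of Campbell's method for simulating Hamiltonians \cite{Cam}.

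\begin{prp}\label{prp:dist}
If $m\in\N$ and $m\ge t^2$, then $\omega_X(t)\le5\,d_{2^m}(X)$.
\end{prp}

\begin{proof}
It suffices to estimate $\exp(\ii J)$ for $J=\sum t_jD_j$ with $\sum|t_j|=t>0$. Put $\varepsilon=t/m$, so that $\varepsilon\le1$ and $m\varepsilon^2\le1$. The exponential series gives
\[
\exp(\ii J/m)=\sum_{j=1}^d\frac{|t_j|}{t}\big(I+\ii\varepsilon\operatorname{sgn}(t_j)D_j\big)+\sum_{n\in\Z^d}\kappa(n)\tau^n,\qquad\sum_n|\kappa(n)|\le\varepsilon^2.
\]
Take the $m$th power. This expresses $\exp(\ii J)$ as a linear combination of operators $\tau^nP$, with coefficients of total modulus at most $(1+\varepsilon^2)^m\le e$. Here
\[
P=\prod_{l=1}^q\Big(I+\frac{\ii\varepsilon}2(U_l+U_l^{-1})\Big),
\]
where $q\le m$ and each $U_l$ is one of the isometries $\pm\tau_j$ of $Y=\ell^2(\Z^d;X)$.

Let $O$ be the $q$-fold tensor power of $\left(\begin{smallmatrix}1&\ii\varepsilon\\\ii\varepsilon&1\end{smallmatrix}\right)$, indexed by $\{0,1\}^q$. Then $\|O\|=(1+\varepsilon^2)^{q/2}\le\sqrt e$. For $y\in Y$ and $\xi\in\{0,1\}^q$, put $F(\xi)=U^\xi y$, where $U^\xi=\prod U_l^{\xi_l}$. Since the $U_l$ commute,
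\[
Py=2^{-q}\sum_{\xi\in\{0,1\}^q}U^{-\xi}(OF)(\xi).
\]
By the Cauchy-Schwarz inequality, $\|P\|$ is at most the norm of $O$ on $\ell^2(\{0,1\}^q;Y)$, which equals its norm on $\ell^2(\{0,1\}^q;X)$. Any $2^q$ vectors span a space of dimension at most $2^m$, so this norm is at most $\sqrt e\,d_{2^m}(X)$. Finally, $e^{3/2}<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
In cases (a), (b) and (c) one has $\omega_X(t)=O(t)$, by Proposition~\ref{prp:three}, Proposition~\ref{prp:dist} and \eqref{eq:Delta} respectively. Hence Theorem~\ref{thm:main} applies.

In case (d), suppose that $\widehat a$ vanishes on $\Spu(T)$, and take $Z$ and $W$ from Lemma~\ref{lem:reduce}. The defining condition passes to ultrapowers and to subspaces, so $Z$ is asymptotically Hilbertian, with constant $K$ say, and hence reflexive. By the Jacobs-de Leeuw-Glicksberg theorem \cite[Section~2.4]{Kre}, some net $(W(u_\alpha))$ converges in the weak operator topology to a projection $Q$ whose range is the closed span of the joint eigenvectors of $W$. If $z\ne0$ and $W(u)z=\chi(u)z$ for all $u$, then $\chi\in\Sp(W)$ and $\widehat a(W)z=\widehat a(\chi)z=0$. Thus $\widehat a(W)Q=0$.

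Let $E$ be an $n$-dimensional subspace of the invariant subspace $Z_0=\Ker Q$. Let $P$ be a finite-rank projection on $Z$ such that $d_n(\Ker P)\le K$. The restriction of $PW(u_\alpha)$ to $E$ tends to zero in norm. So for large $\alpha$ the operator $(I-P)W(u_\alpha)$ embeds $E$ in $\Ker P$ with distortion at most $2M^2$. It follows that $d_n(Z_0)\le2M^2K$ for all $n$. By Propositions~\ref{prp:dist} and~\ref{prp:group}, $\widehat a(W)$ vanishes on $Z_0$ too. Hence $\widehat a(W)=0$, as required.
\end{proof}

\begin{rem}
The same estimates give property $(\KT_k)$ if $d_n(X)=O((\log n)^{k/2})$, or if $X$ is built from $k+1$ Hilbert spaces by successive extensions. By \cite[Theorem~1.1]{JN}, case (b) includes every space which satisfies the Johnson-Lindenstrauss lemma.
\end{rem}

\section{Optimality}

This section shows that the growth condition in Theorem~\ref{thm:main} cannot be relaxed to a larger power, even for a single isometry.

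\begin{thm}\label{thm:counter}
Let $k\in\N$. There exist a Banach space $X$, an invertible isometry $U$ of $X$ and a function $f\in A^+$ vanishing on $\sigma(U)$ such that $f(U)^k\ne0$. In particular, $\|U^nf(U)^k\|$ is a non-zero constant. Moreover, either of the following can be arranged:
\begin{enumerate}
\item[(a)] $X$ is a closed subspace of $L^p(0,1)$, for any given $p\in[1,\infty)$ with $p\ne2$;
\item[(b)] for any given $\beta>k$,
\[
\omega_X(t)=O(t^\beta),\qquad\Delta_X(\varepsilon)=O\big(\varepsilon(\log(1/\varepsilon))^\beta\big),\qquad d_n(X)=O\big((\log n)^\beta\big).
\]
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:main} and \eqref{eq:Delta}, this identifies the critical exponent.

\begin{cor}
Let $\beta>0$ and $k\in\N$. Every Banach space with $\omega_X(t)=O(t^\beta)$ has property $(\KT_k)$ if and only if $\beta\le k$. The same is true for the condition $\Delta_X(\varepsilon)=O(\varepsilon(\log(1/\varepsilon))^\beta)$.
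\end{cor}

Both examples use the device of Malliavin \cite{Mal}, who differentiated a point mass composed with a function whose exponentials are small. For $p>2$, part (a) is close to classical refinements of his theorem, which give pseudomeasures without synthesis whose coefficients lie in $\ell^p$; see \cite{Kah}. What must be supplied here is a construction which covers $p<2$, yields a Taylor series, and attains the exponent in (b).

Call a sequence $(N_j)_{j\ge1}$ of commuting bounded operators on a Banach space $Y$ \emph{admissible} if $N_j^3=N_j$ and $e^{\ii\theta N_j}$ is an isometry for all $j$ and all $\theta\in\R$. In this case
\begin{equation}\label{eq:N}
N_j=\frac1{2\ii}\big(e^{\ii\pi N_j/2}-e^{-\ii\pi N_j/2}\big),\qquad e^{2\pi\ii N_j}=I.
\end{equation}
The first lemma is in the spirit of the work of Kahane and Katznelson \cite{KK} on restrictions of Taylor series.

\begin{lem}\label{lem:taylor}
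Let $(N_j)$ be admissible on $Y$, let $\gamma>1$, and put $A=\sum_jj^{-\gamma}N_j^2$. There is an invertible isometry $U$ of $Y$ such that $A=f(U)$ for some $f\in A^+$.
\end{lem}

\begin{proof}
For a finitely supported real sequence $\theta$, put $V(\theta)=\exp(\ii\sum\theta_jN_j)$. Let $\mathcal A$ be the Banach algebra of all operators $\sum_l\kappa_lV(\theta^l)$ with $\sum|\kappa_l|<\infty$, normed by the infimum of these sums. By \eqref{eq:N}, $\|N_j\|_{\mathcal A}\le1$, and so $A\in\mathcal A$. Moreover, $V(\theta)\in\mathcal A$ is defined for every real $\theta\in\ell^1$ and satisfies
\[
\|V(\theta)\|_{\mathcal A}\le1,\qquad\|V(\theta)-I\|_{\mathcal A}\le e^{\|\theta\|_1}-1.
\]
Let $M_j=2^{j+6}$, $R_0=1$ and $R_j=M_1\cdots M_j$, and put $U=V((2\pi/R_j)_{j\ge1})$.

Let $\theta$ be finitely supported. Choose integers $0\le k_j<M_j$, with $k_j=0$ when $\theta_j=0$, such that $2\pi k_j/M_j$ is within $2\pi/M_j$ of $\theta_j$ modulo $2\pi$. Put $n=\sum k_jR_{j-1}$. Since $\sum_{l<j}k_lR_{l-1}<R_{j-1}$, one has $2\pi n/R_j\equiv\theta_j+\epsilon_j$ modulo $2\pi$, where $|\epsilon_j|\le4\pi/M_j$. Thus $U^n=V(\theta)V(\epsilon)$ with $\|\epsilon\|_1\le\pi/16$, and hence $\|U^n-V(\theta)\|_{\mathcal A}\le1/2$.

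Consequently, every element of $\mathcal A$ of norm less than $1$ is of the form $f_1(U)+B$, where $\|f_1\|_{A^+}<1$ and $\|B\|_{\mathcal A}<1/2$. Iterating shows that $f\mapsto f(U)$ maps $A^+$ onto $\mathcal A$.
\end{proof}

\begin{lem}\label{lem:malliavin}
In the situation of Lemma~\ref{lem:taylor}, suppose that some non-zero $x\in Y$ satisfies
\begin{equation}\label{eq:product}
\|e^{\ii tA}x\|\le\exp\Big(-c\sum_{j\ge1}\sin^2(tj^{-\gamma})\Big)\qquad(t\in\R).
\end{equation}
Then
\begin{equation}\label{eq:decay}
\|e^{\ii tA}x\|\le C\exp(-c|t|^{1/\gamma})\qquad(t\in\R),
\end{equation}
and there exists $s\in\R$ such that the vectors $y_r=\int_\R t^re^{\ii t(A-s)}x\dd t$ satisfy $(A-s)^{r+1}y_r=0$ and $(A-s)^ry_r\ne0$ for all $r\ge0$.
\end{lem}

\begin{proof}
At least $|t|^{1/\gamma}-1$ integers $j$ satisfy $2^{-\gamma}\le|t|j^{-\gamma}\le1$, which gives \eqref{eq:decay}. By the uniqueness theorem for Fourier transforms, $y_0\ne0$ for some $s$. Integration by parts gives $(A-s)y_0=0$ and $(A-s)y_r=\ii ry_{r-1}$ for $r\ge1$.
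\end{proof}

To prove Theorem~\ref{thm:counter} it is now enough to find a space $Y$ of the required kind, an admissible sequence on $Y$ and $s\in\R$ such that
\begin{equation}\label{eq:goal}
\Ker(A-s)^{k+1}\ne\Ker(A-s)^k.
\end{equation}
Indeed, Lemma~\ref{lem:taylor} gives $U$ and $f$ with $f(U)=A-s$, and $X=\Ker(A-s)^{k+1}$ is invariant under $U$ and $U^{-1}$. On $X$ one has $f(U)^k\ne0$ and $f(U)^{k+1}=0$. The latter forces $f$ to vanish on the spectrum of $U|_X$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Let $N=-\ii\,\mathrm d/\mathrm d\vartheta$ act on the span of $e^{-\ii\vartheta},1,e^{\ii\vartheta}$ in $L^p(\T)$, where $\T$ carries normalised measure. Then $N^3=N$, and the operators $e^{\ii\theta N}$ are translations. Put $w(\vartheta)=3\zeta+2\cos\vartheta$, where $\zeta=1$ if $p>2$ and $\zeta=\ii$ if $p<2$. Then $e^{\ii tN^2}w=3\zeta+2e^{\ii t}\cos\vartheta$, so $\|e^{\ii tN^2}w\|_p^p=\Phi(\operatorname{Re}(\overline\zeta e^{\ii t}))$, where
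\[
\Phi(u)=\frac1{2\pi}\int_{-\pi}^\pi(9+4\cos^2\vartheta+12u\cos\vartheta)^{p/2}\dd\vartheta\qquad(|u|\le1).
\]
The expression in brackets is at least $1$. So $\Phi$ is smooth and even, and $\Phi''$ is everywhere non-zero with the sign of $p-2$. Hence $\Phi(u)\le\Phi(1)-c(1-u^2)$ if $p>2$, and $\Phi(u)\le\Phi(0)-cu^2$ if $p<2$. After normalising $w$ so that $\|w\|_p=1$, it follows in both cases that
\begin{equation}\label{eq:site}
\|e^{\ii tN^2}w\|_p\le\exp(-c\sin^2t)\qquad(t\in\R).
\end{equation}

Let $\varrho$ be the infinite product of the probability measures $|w|^p\dd\vartheta/2\pi$, so that $L^p(\varrho)$ is isometric to $L^p(0,1)$. Let $Y$ be the closure in $L^p(\varrho)$ of the functions
\[
\frac{P(\vartheta_1,\dots,\vartheta_m)}{w(\vartheta_1)\cdots w(\vartheta_m)},
\]
where $m\in\N$ and $P$ is a trigonometric polynomial of degree at most one in each variable. Such a function has norm $\|P\|_{L^p(\T^m)}$, and $m$ can be increased by multiplying $P$ by $w(\vartheta_{m+1})$. Taking $m\ge j$ and applying $N$ to $P$ in the $j$th variable defines an operator $N_j$. The operators $e^{\ii\theta N_j}$ are isometric, so $N_j$ is bounded by \eqref{eq:N}, and $(N_j)$ is admissible on $Y$. Fix any $\gamma>1$. By Fubini's theorem and \eqref{eq:site}, the constant function $x=1$ satisfies \eqref{eq:product}. Lemma~\ref{lem:malliavin} now gives \eqref{eq:goal}.
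\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
The space $Y$ will be obtained by real interpolation, with a logarithmic parameter, between a Hilbert space and a space of pseudomeasures. Fix $\gamma>1$ and $0<\eta<1$ such that
\begin{equation}\label{eq:param}
k+\eta/2<\beta/\gamma.
\end{equation}

\emph{Step 1: the two spaces.} Let $\xi_1,\xi_2,\dots$ be the coordinates on $\{-1,0,1\}^\N$, and let $\mathbb P$ be the product measure under which each takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Let $B$ be the completion of $L^1(\mathbb P)$ in the norm
\[
\|u\|_B=\sup_\theta\bigg|\int u\exp\Big(\ii\sum_j\theta_j\xi_j\Big)\dd\mathbb P\bigg|,
\]
where $\theta$ runs over the finitely supported real sequences. The operators $N_j$ of multiplication by $\xi_j$ form an admissible sequence on $B$, and $A$ is multiplication by $g=\sum j^{-\gamma}\xi_j^2$. Since $|1+e^{\ii t}\cos\theta|^2\le2+2|\cos t|\le4-\sin^2t$,
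\[
\|e^{\ii tg}\|_B=\sup_\theta\prod_j\Big|\frac{1+e^{\ii tj^{-\gamma}}\cos\theta_j}2\Big|\le\exp\Big(-\frac18\sum_j\sin^2(tj^{-\gamma})\Big).
\]
Apply Lemma~\ref{lem:malliavin} in $B$, with $x=1$, to obtain $s$ and $y_k\in B$. By \eqref{eq:decay} the characteristic function of $g$ is integrable, so the distribution of $g$ has a bounded density. In particular, $|g-s|^{\eta-1}$ is integrable. By the Cauchy-Schwarz inequality, the Hilbert space
\[
H=L^2\big(|g-s|^{1-\eta}\,\mathbb P\big)
\]
embeds continuously in $L^1(\mathbb P)$, and hence in $B$. For $y\in B$ and $l\ge0$ put
\[
K_l(y)^2=\inf_{u\in H}\big(\|u\|_H^2+e^{2^{l+1}}\|y-u\|_B^2\big),\qquad\|y\|_Y^2=\sum_{l\ge0}4^{-\beta l}K_l(y)^2.
\]
Each $K_l$ is an equivalent norm on $B$, so $Y=\{y\in B:\|y\|_Y<\infty\}$ is a Banach space with $H\subset Y\subset B$. Multiplication by $e^{\ii\theta\xi_j}$ is isometric on both $H$ and $B$, so $(N_j)$ is admissible on $Y$.

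\emph{Step 2: the geometry of $Y$.} Let $t\ge1$, and let $O$ be an $n\times n$ matrix with norm at most $1$ and regular norm at most $e^t$. Then $O$ is a contraction on $\ell^2_n(H)$ and has norm at most $e^t$ on $\ell^2_n(B)$. For $z\in Y^n$ it follows that
\[
\sum_iK_l((Oz)_i)^2\le\sum_iK_{l'}(z_i)^2\qquad\text{whenever }2^{l'}\ge2^l+t.
\]
Let $L$ be the least integer with $2^L\ge t$, and take $l'=\max\{l,L\}+1$. Multiplying by $4^{-\beta l}$ and summing over $l$ gives
\begin{equation}\label{eq:matrix}
\|O\|_{\mathcal B(\ell^2_n(Y))}\le C2^{\beta L}\le Ct^\beta.
\end{equation}
This is the required bound for $\Delta_Y$, and the bound for $\omega_Y$ follows from \eqref{eq:Delta}.

Now let $E$ be an $n$-dimensional subspace of $Y$. By Kwapie\'n's criterion \cite[Chapter~2]{P86}, its distance to Hilbert space is the least $D$ such that $\sum\|z_i'\|^2\le D^2\sum\|z_j\|^2$ for all finite families in $E$ with $\sum|z^*(z_i')|^2\le\sum|z^*(z_j)|^2$ for every $z^*\in E^*$. The latter condition means that $z'=Oz$ for a contractive matrix $O$. A family enters only through a Hermitian form on $E^*$ and one real number. So by Carath\'eodory's theorem, as in \cite[Lemma~6.1]{FLM}, families of length $n^2+1$ suffice. A contraction of that order has regular norm at most $\sqrt{n^2+1}$, and \eqref{eq:matrix} gives $d_n(Y)=O((\log n)^\beta)$. All three bounds pass to subspaces of $Y$.

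\emph{Step 3: $y_k$ belongs to $Y$.} Let $\phi$ be a smooth function which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and put $\psi(t)=\phi(t/2)-\phi(t)$. Then $y_k=v+\sum_{n\ge0}v_n$ in $B$, where $v=\int\phi(t)t^ke^{\ii t(g-s)}\dd t$ is a bounded function, so lies in $H$, and
\[
v_n=\int_\R\psi(2^{-n}t)t^ke^{\ii t(g-s)}\dd t=2^{n(k+1)}\Psi(2^n(g-s))
\]
for a fixed Schwartz function $\Psi$. Since $g$ has a bounded density,
\[
\|v_n\|_H^2\le C4^{n(k+1)}\int_\R|\Psi(2^nx)|^2|x|^{1-\eta}\dd x=C2^{n(2k+\eta)}.
\]
On the other hand, $\psi$ is supported where $1\le|t|\le4$. So \eqref{eq:decay} gives $\|v_n\|_B\le C2^{n(k+1)}\exp(-2c_02^{n/\gamma})$ for some $c_0>0$. Use $K_l(v_n)\le e^{2^l}\|v_n\|_B$ when $2^l\le c_02^{n/\gamma}$, and $K_l(v_n)\le\|v_n\|_H$ otherwise. The result is
\[
\|v_n\|_Y\le C2^{n(k+1)}\exp(-c_02^{n/\gamma})+C2^{n(k+\eta/2-\beta/\gamma)},
\]
which is summable by \eqref{eq:param}. Hence $y_k\in Y$, and \eqref{eq:goal} holds in $Y$.
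\end{proof}

\begin{rem}
The same spaces carry counterexamples for $S=\R_+$. The isometry in Lemma~\ref{lem:taylor} is $U=e^{\ii D}$, where $D=\sum2\pi N_j/R_j$, and $T(t)=e^{\ii tD}$ is a group of isometries leaving $X$ invariant. If $f(\lambda)=\sum f_n\lambda^n$ and $a(t)=\sum_{n\le t}f_ne^{n-t}$, then $a\in L^1(\R_+)$ and $\widehat a(T)=f(U)(I-\ii D)^{-1}$. On $X$ this operator is nilpotent, so $\widehat a$ vanishes on the unitary spectrum, but its $k$th power is non-zero.
\end{rem}

\begin{rem}
Suppose that every space finitely representable in an infinite-dimensional space $X$ has property $(\KT)$. By Theorem~\ref{thm:counter}(a) and the Maurey-Pisier theorem \cite{MP}, $X$ then has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon\in(0,1)$. Part (b) shows that this necessary condition is far from sufficient.
\end{rem}

Two questions are left open. The first is whether the full space $L^p$, for $p\ne2$, has property $(\KT)$. The second concerns the supremum of those $\alpha$ for which $d_n(X)=O((\log n)^\alpha)$ implies $(\KT)$. Theorems~\ref{thm:classes} and~\ref{thm:counter} place it between $1/2$ and $1$, but do not determine it.

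\end{document}
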